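\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ev}{\operatorname{ev}}

\title{Points of a Hecke orbit in a subgroup of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

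\begin{document}

\begin{abstract}
Let $\varphi:X_0(N)\to E$ be a modular parametrization. We prove that the largest number of points of a non-CM Hecke orbit which $\varphi$ can send into a subgroup of rank $r$ is asymptotic to $m e^\gamma r\log\log r$, where $m$ is the sum of the ramification indices of $\varphi$ at the cusps. For modular parametrizations, this gives the sharp quantitative form of a finiteness statement conjectured by Buium and Poonen.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$, and let $\varphi:X_0(N)\to E$ be a modular parametrization, that is, a nonconstant morphism over $\Q$ with $\varphi(\infty)=0$. Points of $X_0(N)$ with a modular meaning give points of $E$, and a basic problem is to decide how close these points are to being linearly independent.

By the rank of a subgroup $\Gamma\subset E(\C)$ we mean $\dim_\Q\Gamma\otimes\Q$. Buium and Poonen \cite{BP1} proved that only finitely many CM points are sent into any subgroup of finite rank. They conjectured the same for Hecke orbits \cite[Conjecture 1.7]{BP2}.

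\begin{definition}
Let $A$ be a complex elliptic curve. The Hecke orbit $\Sigma_A$ is the set of non-cuspidal points $(A',C)\in X_0(N)(\C)$ such that $A'$ is isogenous to $A$.
\end{definition}

The images of such points had been studied by Harris \cite{Harris} and Wuthrich \cite{Wuthrich} as a source of rank growth. Breuer \cite{Breuer} showed that, for $A/\Qbar$ not isogenous to $E$, the image of an infinite subset of $\Sigma_A$ generates a group of infinite rank. The conjecture, which concerns arbitrary correspondences between a modular curve and an elliptic curve, was proved by Baldi and by Dill. For $\varphi$ it reads as follows.

\begin{thm}[Baldi \cite{Baldi}, Dill \cite{Dill}]
Let $A$ be an elliptic curve over $\Qbar$ and let $\Gamma\subset E(\Qbar)$ have finite rank. Then $\Sigma_A\cap\varphi^{-1}(\Gamma)$ is finite.
\end{thm}

This leaves the question of how large the finite set can be.

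\begin{definition}
For a set $\Sigma\subset X_0(N)(\C)$ and an integer $r\geq0$ we put
$$M_\Sigma(r):=\sup\left\{\#\left(\Sigma\cap\varphi^{-1}(\Gamma)\right):\ \Gamma\subset E(\C)\text{ is a subgroup of rank}\leq r\right\}.$$
\end{definition}

\begin{thm}[Pila--Tsimerman {\cite[Theorem 1.5 and its corollaries]{PT}}]
If $\Sigma$ is a finite union of Hecke orbits, then $M_\Sigma(r)$ is finite for every $r$.
\end{thm}

Their proof uses o-minimal point counting and gives no estimate for $M_\Sigma(r)$, and we know of no such estimate in the literature. We determine the growth of this function for orbits without complex multiplication. Let $e_\varphi(c)$ be the ramification index of $\varphi$ at a cusp $c\in X_0(N)(\C)$, and put
$$m:=\sum_{c\text{ cusp}}e_\varphi(c).$$
We write $\gamma$ for Euler's constant.

\begin{thm}\label{mainthm}
Let $A_1,\ldots,A_\nu$, $\nu\geq1$, be elliptic curves over $\Qbar$ without complex multiplication, and let $\Sigma=\Sigma_{A_1}\cup\ldots\cup\Sigma_{A_\nu}$. Then
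$$M_\Sigma(r)\sim m\,e^\gamma\,r\log\log r\qquad(r\to\infty).$$
The same holds for $\Sigma=\Sigma_A$ when $j(A)$ is transcendental.
\end{thm}

The main term depends neither on the curves $A_i$ nor on their number. The indices $e_\varphi(c)$ were studied by Brunault \cite{Brunault} and computed by Corbett and Saha \cite{CS}, who showed that they divide $24$. For squarefree $N$ they all equal $1$, since every cusp is an Atkin--Lehner translate of $\infty$.

\begin{cor}
If $E$ is semistable and $N$ has $\omega(N)$ prime factors, then for $\Sigma$ as in Theorem \ref{mainthm} we have $M_\Sigma(r)\sim2^{\omega(N)}e^\gamma r\log\log r$.
\end{cor}

The points of $\varphi(\Sigma_A)$ are the values, at a single point of the modular tower, of the translates $g\varphi$ with $g\in\GL_2(\Af)$. Section \ref{secparam} introduces the space spanned by these translates, with the positive definite form given by the degree, and writes $m$ as a product of local terms.

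In Section \ref{secheights} we compare the degree with the N\'eron--Tate height, in the manner of Dem'janenko \cite{Dem} and Manin \cite{Manin}. Their argument applies to finitely many morphisms at a time. Combining it with Serre's open image theorem, we show that the rank of any finite set of translates drops by at most a constant when they are evaluated.

What remains is an extremal problem in a tensor product over all primes. In Section \ref{seclower} we construct large sets of small rank, and in Section \ref{secupper} we show that they are asymptotically the largest. A prime $p\nmid N$ can contribute a factor of at most $p/(p-1)$ to the ratio of size to rank, and only at the cost of enlarging the set. The factor $e^\gamma\log\log r$ then appears for the same reason as in Gronwall's theorem on the sum of divisors \cite{Gronwall}. We finish with the proof of Theorem \ref{mainthm} and two examples.

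CM orbits are excluded because the open image theorem fails for them. We also do not treat general correspondences or Shimura curves, since our count uses the Hecke relations satisfied by $\varphi$ and its expansions at the cusps. The error term in Theorem \ref{mainthm} is not claimed to be uniform in the $A_i$.

\section{Modular parametrizations}\label{secparam}

\subsection{Notation and definitions}

Put $G=\GL_2(\Af)$, $G_p=\GL_2(\Q_p)$ and $K_p=\GL_2(\Z_p)$. Let $K_p(p^k)$ be the principal congruence subgroup of level $p^k$, with $K_p(1)=K_p$, and let $K_0(N)=\prod_pK_{0,p}$ be the level group of $X_0(N)$. We write
$$a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad \bar n(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix}.$$
For $k\geq1$, the group $K_p(p^k)$ is generated by its scalars and the three subgroups $a(1+p^k\Z_p)$, $n(p^k\Z_p)$ and $\bar n(p^k\Z_p)$. The set $G_p/\Q_p^\times K_p$ is the set of vertices of a $(p+1)$-regular tree, whose origin is the trivial coset. For $g\in G$ we put $D(g)=\prod_pp^{d_p}$, where $d_p$ is the distance from the origin to the vertex $g_p$.

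Let $Y$ be the set of pairs $(A,\eta)$, up to quasi-isogeny, where $A$ is a complex elliptic curve and $\eta$ is an isomorphism from $\Af^2$ to its rational adelic Tate module. The group $G$ acts by $(A,\eta)g=(A,\eta\circ g)$. For a compact open subgroup $K\subset G$, the quotient $Y/K$ is the set of non-cuspidal complex points of a smooth projective curve $X_K$ over $\Q$. This curve is irreducible over $\Q$, although it need not be geometrically connected.

The group $G$ acts on $\varinjlim_K\operatorname{Mor}_\Q(X_K,E)\otimes\Q$ by $(gu)(y)=u(yg)$. As in \cite[Chapter 3]{YZZ}, we use this action to realize the automorphic representation of $E$.

\begin{definition}
Let $\Pi$ be the $\Q$-span of the translates $g\varphi$, $g\in G$, and let $\pi=\Pi\otimes_\Q\C$.
\end{definition}

Let $\omega_E\neq0$ be an invariant differential on $E$ over $\Q$. The map $u\mapsto u^*\omega_E$ is injective on $\Pi$. Indeed, a morphism with $u^*\omega_E=0$ is constant on every geometric component, and the elements of $\Pi$ take torsion values at the cusps by the Manin--Drinfeld theorem. Hence $\pi$ is the representation generated by the newform of $E$. In particular, it is irreducible and admissible, the centre acts trivially, and
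$$\pi={\bigotimes_p}'\pi_p,\qquad\varphi=\bigotimes_pv_p,$$
where $v_p$ is fixed by $K_{0,p}$.

Put $\Omega_p=G_p/\Q_p^\times K_{0,p}$, and let $\Omega=G/\Af^\times K_0(N)$ be the restricted product of these sets. The coset $y\in\Omega_p$ of an element $g$ determines the vector $v_y=gv_p\in\pi_p$. Likewise, the coset $y\in\Omega$ of $g$ determines the vector $v_y=g\varphi=\bigotimes_pv_{y_p}$.

\begin{definition}
For a finite subset $T$ of $\Omega_p$ or of $\Omega$, we write $\rk T$ for the dimension of the span of the vectors $v_y$, $y\in T$.
\end{definition}

If $p\nmid N$, then $\Omega_p$ is the tree, and we have the Hecke relation
\begin{equation}\label{hecke}
\sum_{y'\text{ adjacent to }y}v_{y'}=a_pv_y,\qquad|a_p|\leq2\sqrt p.
\end{equation}

Now let $A$ be an elliptic curve without complex multiplication. Choose $x=(A,\eta)\in Y$ such that $\eta(\Zhat^2)$ is the Tate module of $A$. The quasi-isogenies from $A$ to itself form the group $\Q^\times$, and $\Af^\times=\Q^\times\Zhat^\times$. Therefore $g\mapsto xg$ induces a bijection $\Omega\to\Sigma_A$, by which we identify these two sets. Evaluation at $x$ extends to a $\C$-linear map
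$$\ev_A:\pi\to E(\C)\otimes_\Z\C,\qquad\ev_A(v_y)=\varphi(y)\otimes1.$$
The rank of the group generated by $\varphi(T)$ is the dimension of the span of the vectors $\ev_A(v_y)$, $y\in T$. In particular, it is at most $\rk T$.

\subsection{Degree form}

For $K\subset\GL_2(\Zhat)$ and a morphism $u:X_K\to E$ we put
$$\|u\|^2:=\frac{\deg u}{\deg(j:X_K\to\mathbb P^1)}.$$
This does not change when $K$ is made smaller. The degree is a positive definite quadratic form on morphisms from a curve to $E$ modulo constants; see Derickx and Orli\'c \cite[Section 2]{DO}, where its values on degeneracy maps are expressed through Hecke operators.

The numerator above is proportional to $\int|u^*\omega_E|^2$, and the denominator to the hyperbolic area of $Y/K$. Hence the form is $G$-invariant. We extend it to an invariant Hermitian inner product on $\pi$. By Schur's lemma, this is a tensor product of invariant inner products on the $\pi_p$.

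\subsection{Cusps}

We use the Kirillov model of $\pi_p$ \cite[Sections 2 and 11]{JL}, taken with respect to the standard additive character $\psi$ of $\Q_p$ with kernel $\Z_p$. It has the following properties.
\begin{enumerate}
\item[(K1)] The vectors of $\pi_p$ are locally constant functions $\xi$ on $\Q_p^\times$ which vanish when $\val t$ is sufficiently negative, and
$$(n(b)\xi)(t)=\psi(bt)\xi(t),\qquad(a(y)\xi)(t)=\xi(yt).$$
\item[(K2)] Every linear form $\lambda$ on $\pi_p$ with $\lambda(n(b)\xi)=\psi(b)\lambda(\xi)$ is a multiple of $\xi\mapsto\xi(1)$.
\item[(K3)] Up to one nonzero constant, the differential attached to $\bigotimes_p\xi_p\in\pi$ has the following expansion on the standard copy of the upper half-plane in $Y$:
$$\sum_{t\in\Q_{>0}}t\prod_p\xi_p(t)\,e^{2\pi it\tau}\,d\tau.$$
\end{enumerate}
By (K1), averaging over $n(p^j\Z_p)$ is multiplication by the indicator function of $\{\val t\geq-j\}$.

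\begin{definition}
For $0\neq\xi\in\pi_p$ let $\ell(\xi)=\min\{\val t:\xi(t)\neq0\}$. We put
$$m_p:=\sum_{\kappa\in K_p/K_{0,p}}p^{\ell(\kappa v_p)}.$$
\end{definition}

The next lemma is a local form of the fact, used in \cite{Brunault,CS}, that Galois conjugate cusps have the same ramification index.

\begin{lem}\label{shell}
Let $y\in\Omega_p$. Then $v_y(t)\neq0$ for every $t$ with $\val t=\ell(v_y)$.
\end{lem}

\begin{proof}
Let $\chi\in\Z_p^\times$. Choose $\sigma\in\operatorname{Aut}(\C)$ with $\sigma(\psi(b))=\psi(\chi b)$ for all $b$. Identify $\pi_p$ with the span of $G_p\varphi$. The map $1\otimes\sigma$ on $\Pi\otimes\C$ restricts to a $\sigma$-linear $G_p$-equivariant bijection $s$ of $\pi_p$ which fixes every $v_y$. The form
$$\lambda(\xi)=\sigma\left((s^{-1}\xi)(\chi^{-1})\right)$$
is nonzero, $\C$-linear, and satisfies $\lambda(n(b)\xi)=\psi(b)\lambda(\xi)$. By (K2), we have $\lambda(\xi)=c\,\xi(1)$ with $c\neq0$. Taking $\xi=a(t)v_y$ gives $\sigma(v_y(\chi^{-1}t))=c\,v_y(t)$. Thus the zero set of $v_y$ is stable under $\Z_p^\times$.
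\end{proof}

\begin{prop}\label{cusps}
We have $m_p=1$ for $p\nmid N$, and $m=\prod_pm_p$.
\end{prop}

\begin{proof}
Let $\kappa\in\SL_2(\Z)$, viewed as an element of $G$. By (K3) and Lemma \ref{shell}, the first exponent in the expansion of $(\kappa\varphi)^*\omega_E$ is
$$t_\kappa=\prod_pp^{\ell(\kappa v_p)}.$$
For $\kappa=1$ this exponent is $1$, so $\ell(v_p)=0$ for all $p$. This gives the first claim.

In general, the expansion is that of $\varphi^*\omega_E$ at the cusp $c=\kappa^{-1}\infty$. If $c$ has width $w$, then $t_\kappa=e_\varphi(c)/w$, and exactly $w$ cosets $\kappa\Gamma_0(N)$ give this cusp. Summing over $\SL_2(\Z)/\Gamma_0(N)=\prod_pK_p/K_{0,p}$ gives the second claim.
\end{proof}

\section{Heights}\label{secheights}

In this section we reduce Theorem \ref{mainthm} to a statement about the function $\rk$. Until Proposition \ref{onekernel}, we fix an elliptic curve $A$ without complex multiplication over a number field $F$, together with the point $x=(A,\eta)$. Implied constants may depend on $A$ and $\varphi$.

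Let $\hat h$ be the N\'eron--Tate height on $E$ attached to the divisor $(0)$, extended to a Hermitian form on $E(\Qbar)\otimes\C$. We define a Hermitian form on $\pi$ by
$$B(u):=\hat h(\ev_Au).$$

Let $\rho:\Gal(\Qbar/F)\to\GL_2(\Zhat)$ be given by $\sigma\circ\eta=\eta\circ\rho(\sigma)$. The elements of $\Pi$ are defined over $\Q$, so
\begin{equation}\label{galois}
\ev_A(\rho(\sigma)u)=(\sigma\otimes1)\ev_A(u).
\end{equation}
By Serre's theorem \cite{Serre}, the image of $\rho$ is open. We can therefore fix a finite set $S$ of primes, containing the primes dividing $N$ and all primes below $90$, and an integer $e\geq\max_p\val_pN$, such that this image contains
$$H_S\times K^S,\qquad H_S=\prod_{p\in S}H_p,\quad H_p=K_p(p^e),\quad K^S=\prod_{p\notin S}K_p.$$
By \eqref{galois}, this group preserves both $B$ and $\ker\ev_A$. We write $\pi=\pi_S\otimes\pi^S$ and $v^S=\bigotimes_{p\notin S}v_p$, and normalize the local inner products so that $\|v_p\|=1$ for $p\notin S$.

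\begin{lem}\label{heightdegree}
Let $W\subset\pi$ be a finite-dimensional subspace. For all $u\in W$ and $g\in G$,
$$B(gu)=\|u\|^2\left(6\log D(g)+O_W\left(\sqrt{\log2D(g)}\right)\right).$$
\end{lem}

\begin{proof}
Let $u:X_K\to E$ be a morphism over $\Q$. The geometric components of $X_K$ are Galois conjugate, so the $\Q$-divisor $u^*(0)-\|u\|^2j^*(\infty)$ has degree zero on each of them. By N\'eron's estimate for such divisors \cite[Theorem B.5.9]{HS},
$$\hat h(u(y))=\|u\|^2h(j(y))+O_u\left(1+\sqrt{h(j(y))}\right)\qquad(y\in X_K(\Qbar)),$$
where $h$ is the Weil height.

Take $y=xg$. The corresponding elliptic curve $A_g$ is the quotient of $A$ by a cyclic group of order $D=D(g)$. Since $A$ has no complex multiplication, a theorem of Szpiro and Ullmo \cite[Th\'eor\`eme 1.1]{SU} gives its stable Faltings height as
$$h_F(A_g)=h_F(A)+\frac12\log D-\sum_{p^k\|D}\frac{p^k-1}{(p^2-1)p^{k-1}}\log p+O(1).$$
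The sum is $O(\log\log16D)$. Moreover, $|h(j(A_g))-12h_F(A_g)|\leq6\log(1+h(j(A_g)))+O(1)$ by \cite[Proposition 2.1]{Silverman}. Hence $h(j(xg))=6\log D+O(\log\log16D)$.

This proves the formula for each fixed $u\in\Pi$. We may enlarge $W$ so that it has a basis in $\Pi$, and the lemma follows by polarization.
\end{proof}

We first treat the primes $p\notin S$. Let $L_k\subset\pi_p$ be the span of the vectors $v_y$ with $y$ at distance at most $k$ from the origin. Let $V_{p,k}$ be the orthogonal complement of $L_{k-1}$ in $L_k$, where $L_{-1}=0$. Put $v_{p,k}=a(p^k)v_p$, and let $w_p(k,j)$ be the squared norm of the projection of $v_{p,k}$ to $V_{p,j}$. The matrix $(w_p(k,j))_{k,j\geq0}$ is lower triangular, and each of its rows has sum $1$.

\begin{lem}\label{goodprimes}
Let $p\notin S$.
\begin{enumerate}[(i)]
\item The spaces $V_{p,k}$ are irreducible, pairwise non-isomorphic representations of $K_p$.
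\item The matrix $(w_p(k,j))$ has a lower triangular inverse $(w'_p(k,j))$, and for all $k$
$$\sum_jw'_p(k,j)=1,\qquad\sum_j|w'_p(k,j)|\leq1+\frac{90}p,\qquad\sum_j(k-j)|w'_p(k,j)|\leq\frac{90}p.$$
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j\geq0$. For $i\geq0$, let $u_i$ be the average of $v_{p,j+i}$ over $K_p(p^j)$. This is the mean of $v_y$ over the vertices $y$ at distance $j+i$ from the origin whose path to the origin passes through $a(p^j)$. Put $u_{-1}=v_{p,j-1}$ if $j\geq1$, and $u_{-1}=u_1$ if $j=0$. Averaging \eqref{hecke} gives
$$pu_{i+1}=a_pu_i-u_{i-1}\qquad(i\geq0).$$
We have $\|u_0\|=1$ and $\|u_1\|\leq(2\sqrt p+1)/p\leq3/\sqrt p$. By induction, $\|u_i\|\leq(3/\sqrt p)^i$.

The group $K_p(p^j)$ fixes $L_j$, so the projection of $v_{p,k}$ to $L_j$ has norm at most $\|u_{k-j}\|$. Therefore
\begin{equation}\label{weights}
0\leq w_p(k,j)\leq(9/p)^{k-j}\quad(j<k),\qquad0\leq1-w_p(k,k)\leq9/p.
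\end{equation}
In particular, $V_{p,k}\neq0$.

(i) Let $P_k$ be the space of functions on the sphere of radius $k$. Pullback gives inclusions $0=P_{-1}\subsetneq P_0\subsetneq\ldots\subsetneq P_k$. The group $K_p$ has $k+1$ orbits on pairs of points of this sphere, so $\dim\operatorname{End}_{K_p}P_k=k+1$. It follows that the successive quotients are irreducible and pairwise non-isomorphic. By \eqref{hecke}, the surjection $P_k\to L_k/L_{k-1}\cong V_{p,k}$ kills $P_{k-1}$. Hence $V_{p,k}\cong P_k/P_{k-1}$.

(ii) The norm $|Z|=\sup_k\sum_j2^{k-j}|Z(k,j)|$ on lower triangular matrices is submultiplicative. By \eqref{weights}, and since $p>90$, the matrix $Z=I-(w_p(k,j))$ satisfies
$$|Z|\leq\frac9p+\sum_{i\geq1}\left(\frac{18}p\right)^i\leq\frac{45}p<\frac12.$$
Thus the inverse is $I+R$ with $R=Z+Z^2+\ldots$ and $|R|\leq90/p$, which gives both inequalities. The rows of the inverse have sum $1$ because those of the original matrix do.
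\end{proof}

For a positive integer $d$ prime to $S$ we put $V_d=\bigotimes_{p\notin S}V_{p,\val_pd}$. Then $\pi^S=\bigoplus_dV_d$ is a sum of irreducible, pairwise non-isomorphic representations of $K^S$. For fixed $u\in\pi_S$, the Hermitian form $\xi\mapsto B(u\otimes\xi)$ on $\pi^S$ is $K^S$-invariant. By Schur's lemma, the spaces $V_d$ are orthogonal for this form, and there are numbers $B_d(u)$ with
$$B(u\otimes\xi)=B_d(u)\|\xi\|^2\qquad(\xi\in V_d).$$

\begin{prop}\label{positive}
Let $W\subset\pi_S$ be finite-dimensional. There is a constant $D_0$ such that $B_d(gu)>0$ whenever $0\neq u\in W$, $g\in\prod_{p\in S}G_p$ and $D(g)d>D_0$.
\end{prop}

\begin{proof}
Assume that $\|u\|=1$, and write $D=D(g)$. Put $\xi_d=\bigotimes_{p\notin S}v_{p,\val_pd}$. For $\delta\mid d$ put $w(d,\delta)=\prod_{p\mid d}w_p(\val_pd,\val_p\delta)$, and define $w'(d,\delta)$ in the same way. Decomposing $\xi_d$ gives $B(gu\otimes\xi_d)=\sum_{\delta\mid d}w(d,\delta)B_\delta(gu)$. Inverting this, we get
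$$B_d(gu)=\sum_{\delta\mid d}w'(d,\delta)B(gu\otimes\xi_\delta).$$
Lemma \ref{heightdegree}, applied to $W\otimes v^S$, shows that
$$B(gu\otimes\xi_\delta)=6\log(Dd)-6\log(d/\delta)+O_W\left(\sqrt{\log2Dd}\right).$$
By Lemma \ref{goodprimes}(ii) we have $\sum_\delta w'(d,\delta)=1$, and by Mertens' estimates
\begin{align*}
\sum_{\delta\mid d}|w'(d,\delta)|&\leq\prod_{p\mid d}\left(1+\frac{90}p\right)\ll(\log\log16d)^{90},\\
\sum_{\delta\mid d}|w'(d,\delta)|\log\frac d\delta&\leq\prod_{p\mid d}\left(1+\frac{90}p\right)\sum_{p\mid d}\frac{90\log p}p\ll(\log\log16d)^{91}.
\end{align*}
Therefore
$$B_d(gu)=6\log(Dd)+O_W\left(\sqrt{\log2Dd}\,(\log\log16d)^{91}\right),$$
which is positive when $Dd$ is large.
\end{proof}

For $p\in S$ we do not decompose $\pi_p$ under $H_p$. It is enough to know that every constituent meets a translate of one fixed finite-dimensional space.

\begin{lem}\label{badprimes}
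Let $p\in S$. There is a finite-dimensional subspace $W_p\subset\pi_p$ with the following property. For every irreducible representation $\tau$ of $H_p$ occurring in $\pi_p$, there are $0\neq z\in\tau$ and $g\in G_p$ such that $f(z)\in gW_p$ for all $f\in\Hom_{H_p}(\tau,\pi_p)$.
\end{lem}

\begin{proof}
Put $C=a(1+p^e\Z_p)$. Let $W_p$ be the sum of $\pi_p^{H_p}$ and the space of $C$-invariant functions in $\pi_p$ supported on $\Z_p^\times$. Both spaces are finite-dimensional. Since $H_p$ is normal in $K_p$, we are free to replace $\tau$ by its conjugate under an element of $K_p$. This only multiplies $g$ on the left by that element.

Choose a nonzero $H_p$-equivariant map $\pi_p\to\tau$. The translates of $v_p$ span $\pi_p$, so some translate $g'v_p$ has a nonzero image $z_0\in\tau$. By the Cartan decomposition we may take $g'=\kappa a(p^i)\kappa'$ with $\kappa,\kappa'\in K_p$. The vector $\kappa'v_p$ is fixed by $H_p$. Hence $g'v_p$ and $z_0$ are fixed by $\kappa C\kappa^{-1}\subset H_p$. After conjugating $\tau$, we may assume that $z_0$ is fixed by $C$.

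If $z_0$ is also fixed by $n(p^e\Z_p)$ and $\bar n(p^e\Z_p)$, then it is fixed by $H_p$, and we take $z=z_0$ and $g=1$.

Otherwise we may assume that $z_0$ is not fixed by $n(p^e\Z_p)$, because conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ interchanges the two unipotent groups and preserves $C$ modulo scalars. Let $j>e$ be minimal such that $n(p^j\Z_p)$ fixes $z_0$. Let $z\neq0$ be $z_0$ minus its average over $n(p^{j-1}\Z_p)$. Then $z$ is fixed by $C$ and by $n(p^j\Z_p)$, and its average over $n(p^{j-1}\Z_p)$ is zero. The same holds for every $f(z)$. By (K1), $f(z)$ is a $C$-invariant function supported on $p^{-j}\Z_p^\times$, so it lies in $a(p^j)W_p$.
\end{proof}

\begin{prop}\label{onekernel}
The kernel of $\ev_A$ is finite-dimensional.
\end{prop}

\begin{proof}
Put $W=\bigotimes_{p\in S}W_p$, and let $D_0$ be as in Proposition \ref{positive}. The kernel is a smooth representation of the compact group $H_S\times K^S$, so it is a sum of irreducible subrepresentations. Each of these has the form $\tau\otimes V_d$, where $\tau\subset\pi_S$ is irreducible under $H_S$.

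Write $\tau\cong\bigotimes_{p\in S}\tau_p$. The inclusion of $\tau$ in $\pi_S$ is a sum of tensor products of $H_p$-equivariant maps $\tau_p\to\pi_p$. By Lemma \ref{badprimes}, $\tau$ therefore contains a vector $gu$ with $0\neq u\in W$ and $g\in\prod_{p\in S}G_p$. Since $B_d(gu)=0$, we have $D(g)d\leq D_0$.

Now $\tau$ is spanned by the $H_S$-translates of $gu$, and $V_d$ lies in the span of the $K^S$-translates of the vectors $\xi_\delta$ with $\delta\mid d$. Hence the whole kernel lies in
$$\sum_{g\in G,\ D(g)\leq D_0}g\left(W\otimes v^S\right).$$
The elements $g$ in this sum form a compact set modulo the centre, and $W\otimes v^S$ is fixed by an open subgroup. The sum is therefore finite-dimensional.
\end{proof}

\begin{cor}\label{reduction}
Let $A_1,\ldots,A_\nu$ be pairwise non-isogenous elliptic curves over $\Qbar$ without complex multiplication, or let $\nu=1$ and let $j(A_1)$ be transcendental. There is a constant $c_0$ such that, for all finite sets $T_i\subset\Sigma_{A_i}$, the group generated by $\varphi(T_1\cup\ldots\cup T_\nu)$ has rank at least $\sum_i\rk T_i-c_0$.
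\end{cor}

\begin{proof}
It suffices to show that the map $(u_i)\mapsto\sum_i\ev_{A_i}(u_i)$ on $\pi^\nu$ has a finite-dimensional kernel.

A nonzero element of $\Pi$ is a rational multiple of a finite morphism $X_K\to E$ over $\Q$, and the preimages of torsion points under such a morphism are algebraic. So the kernel is zero in the transcendental case.

In the algebraic case, the image of Galois in $\GL_2(\Zhat)^\nu$ is open in the group of tuples with equal determinants. This is due to Serre \cite{Serre} and Ribet \cite[Theorem 3.5]{Ribet}, together with Faltings' isogeny theorem. In particular, the image contains $H^\nu$ for an open subgroup $H=\prod_pH'_p$ of $\SL_2(\Zhat)$. If $(u_i)$ lies in the kernel, then \eqref{galois} gives $hu_i-u_i\in\ker\ev_{A_i}$ for all $h\in H$. Averaging over $H$, we find
$$u_i\in\ker\ev_{A_i}+\pi^H.$$

By Proposition \ref{onekernel}, it remains to see that $\pi^H$ is finite-dimensional. For every $p$ the group $\Q_p^\times H'_p$ is open in $G_p$, so $\pi_p^{H'_p}$ is finite-dimensional. For almost all $p$ we have $p\nmid N$ and $H'_p=\SL_2(\Z_p)$. This group is transitive on each sphere of the tree, so for these primes $\pi_p^{H'_p}=\C v_p$ by \eqref{hecke}.
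\end{proof}

\section{Large sets of small rank}\label{seclower}

In this section we prove the lower bound in Theorem \ref{mainthm}. We use Casselman's description of the restriction of $\pi_p$ to $K_p$ \cite[Theorem 1]{Casselman}. It shows that, for all large $k$, the quotient $\pi_p^{K_p(p^k)}/\pi_p^{K_p(p^{k-1})}$ is irreducible of dimension $(p^2-1)p^{k-2}$. Consequently,
\begin{equation}\label{growth}
\dim\pi_p^{K_p(p^k)}=(p+1)p^{k-1}+O(1)\qquad(k\to\infty).
\end{equation}

\begin{lem}\label{locallower}
For every prime $p$ and every $\epsilon>0$ there is a finite nonempty set $T\subset\Omega_p$ with
$$\#T\geq(1-\epsilon)\,\frac{p}{p-1}\,m_p\rk T.$$
\end{lem}

\begin{proof}
Let $k>\val_pN$, let $\kappa'\in K_p$ and put $\xi=\kappa'v_p$. This vector is fixed by $K_p(p^k)$. Suppose that $0\leq i\leq k+\ell(\xi)$. Then $a(p^i)\xi$ is fixed by $a(1+p^k\Z_p)$, and by $\bar n(p^k\Z_p)$ because $i\geq0$. It is fixed by $n(p^k\Z_p)$ because $\ell(a(p^i)\xi)=\ell(\xi)-i\geq-k$. Hence it is fixed by $K_p(p^k)$, and so are its $K_p$-translates.

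For each vertex of the tree choose a representative $\kappa a(p^i)$ with $\kappa\in K_p$ and $i\geq0$. Let $T$ be the set of cosets of the elements $\kappa a(p^i)\kappa'$, where $\kappa'$ runs over $K_p/K_{0,p}$ and $i\leq k+\ell(\kappa'v_p)$. These cosets are distinct. A ball of radius $i$ has $((p+1)p^i-2)/(p-1)$ vertices, so
$$\#T=\frac{p+1}{p-1}\,p^km_p+O(1).$$
We have just seen that $\rk T\leq\dim\pi_p^{K_p(p^k)}$. The lemma follows from \eqref{growth} by taking $k$ large.
\end{proof}

\begin{prop}\label{lower}
Let $A$ be a complex elliptic curve without complex multiplication. Then
$$M_{\Sigma_A}(r)\geq(m\,e^\gamma+o(1))\,r\log\log r.$$
\end{prop}

\begin{proof}
Fix an integer $y\geq N$. By Lemma \ref{locallower} and Proposition \ref{cusps}, we can fix finite sets $T_p\subset\Omega_p$ for $p\leq y$ such that
$$\prod_{p\leq y}\frac{\#T_p}{\rk T_p}\geq\left(1-\frac1y\right)m\prod_{p\leq y}\frac p{p-1}.$$
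Let $r$ be large and put $z=\frac12\log r$. For $y<p\leq z$, let $T_p$ consist of the origin and its $p+1$ neighbours. By \eqref{hecke},
$$\frac{\#T_p}{\rk T_p}\geq\frac{p+2}{p+1}=\frac p{p-1}\left(1-\frac2{p(p+1)}\right),$$
and the product of the last factors over $p>y$ is at least $1-2/y$.

Put $R=\prod_{p\leq z}\rk T_p$. Then $R\ll_y\prod_{p\leq z}(p+1)=r^{1/2+o(1)}$. Choose a prime $q>z$ and any set $T_q\subset\Omega_q$ with $\lfloor r/R\rfloor$ elements. Let $T\subset\Omega$ be the product of all these sets, with the trivial coset at the remaining primes. Then $\rk T\leq r$, so $\varphi(T)$ generates a group of rank at most $r$. On the other hand,
$$\#T\geq(r-R)\left(1-\frac3y\right)m\prod_{p\leq z}\frac p{p-1}.$$
By Mertens' theorem, the last product is asymptotic to $e^\gamma\log z\sim e^\gamma\log\log r$. Since $y$ was arbitrary, the proposition follows.
\end{proof}

\section{The rank of an arbitrary set}\label{secupper}

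We now bound $\rk T$ from below for all finite sets $T$. The first step shows that the constant in Lemma \ref{locallower} cannot be improved.

\begin{prop}\label{localupper}
For every prime $p$ and every finite set $T\subset\Omega_p$,
$$\rk T\geq\left(1-\frac1p\right)\frac{\#T}{m_p}.$$
\end{prop}

\begin{proof}
Let $T_j=\{y\in T:\ell(v_y)=j\}$. Let $r_j$ be the dimension of the span of the restrictions of the functions $v_y$, $y\in T_j$, to $p^j\Z_p^\times$. The functions with $\ell(v_y)>j$ vanish on this set, so $\rk T\geq\sum_jr_j$. It is therefore enough to prove $r_j\geq(1-1/p)\#T_j/m_p$.

Let $\kappa$ run over representatives of the orbits of $n(\Z_p)$ on $K_p/K_{0,p}$. Let $w_\kappa$ be the size of the orbit of $\kappa$, and put $e_\kappa=w_\kappa p^{\ell(\kappa v_p)}$. Since $\ell$ is invariant under $n(\Q_p)$, we have $\sum_\kappa e_\kappa=m_p$.

By the Iwasawa decomposition, $T_j$ is covered by the sets
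$$O_\kappa=n(\Q_p)y_\kappa,\qquad\text{where }y_\kappa\text{ is the coset of }a\left(p^{\ell(\kappa v_p)-j}\right)\kappa.$$
Hence there is a $\kappa$ with $\#(T_j\cap O_\kappa)\geq e_\kappa\#T_j/m_p$. The stabilizer in $n(\Q_p)$ of the coset of $\kappa$ is $n(w_\kappa\Z_p)$, so that of $y_\kappa$ is $n(e_\kappa p^{-j}\Z_p)$. This group fixes $v_{y_\kappa}$, and so $e_\kappa\geq1$. Thus the map
$$O_\kappa\to\Q_p/p^{-j}\Z_p,\qquad n(b)y_\kappa\mapsto b,$$
is well defined and has fibres of size $e_\kappa$. The image $J$ of $T_j\cap O_\kappa$ therefore has at least $\#T_j/m_p$ elements.

The vector attached to $n(b)y_\kappa$ is the function $\psi(bt)v_{y_\kappa}(t)$, and $v_{y_\kappa}$ has no zero on $p^j\Z_p^\times$ by Lemma \ref{shell}. So $r_j$ is at least the dimension of the span of the functions $\psi(bt)$, $b\in J$, on $p^j\Z_p^\times$.

Suppose that the function $f(t)=\sum_{b\in J}c_b\psi(bt)$ on $p^j\Z_p$ vanishes on $p^j\Z_p^\times$. Then $f$ is supported on $p^{j+1}\Z_p$, so it is unchanged when multiplied by $\psi(\beta t)$ with $\beta\in p^{-j-1}\Z_p$. Distinct characters of $p^j\Z_p$ are linearly independent. Hence the function $b\mapsto c_b$, extended by zero outside $J$, is constant on the cosets of a group of order $p$. The space of such relations has dimension at most $\#J/p$, and so $r_j\geq(1-1/p)\#J$.
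\end{proof}

The product of these bounds over all primes is zero. We therefore replace $\#T$ by a slightly smaller power of it, as in the classical bounds for divisor functions. Inequalities of this shape pass to tensor products.

\begin{lem}\label{tensor}
Let $0<s\leq1$. Let $(u_\alpha)$ and $(u'_\beta)$ be families of vectors in two vector spaces. Suppose that $\rk T\geq c(\#T)^s$ for all finite sets of indices $\alpha$, and $\rk T\geq c'(\#T)^s$ for all finite sets of indices $\beta$. Then the family $(u_\alpha\otimes u'_\beta)$ satisfies $\rk T\geq cc'(\#T)^s$ for all finite sets $T$ of pairs $(\alpha,\beta)$.
\end{lem}

\begin{proof}
Let $\beta_1,\ldots,\beta_k$ be the second coordinates occurring in $T$, and put $T_i=\{\alpha:(\alpha,\beta_i)\in T\}$. Order them so that the numbers $t_i=(\#T_i)^s$ do not increase, and put $t_{k+1}=0$.

Let $I$ be the set of those $i$ for which $u'_{\beta_i}$ is not in the span of $u'_{\beta_1},\ldots,u'_{\beta_{i-1}}$. The vectors $u'_{\beta_i}$, $i\in I$, are independent, and $\#(I\cap[1,j])\geq c'j^s$ for $j\leq k$. Summation by parts gives
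$$\rk T\geq\sum_{i\in I}\rk T_i\geq c\sum_{i\in I}t_i\geq cc'\sum_{j=1}^k(t_j-t_{j+1})j^s.$$
The vector $(t_1,\ldots,t_k)$ equals $\sum_j(t_j-t_{j+1})\mathbf 1_{[1,j]}$. Its $\ell^{1/s}$-norm is $(\#T)^s$, and the $\ell^{1/s}$-norm of $\mathbf 1_{[1,j]}$ is $j^s$. By the triangle inequality, the last sum is at least $(\#T)^s$.
\end{proof}

\begin{prop}\label{upper}
For every real number $z\geq\max(5,N)$ and every finite set $T\subset\Omega$,
$$\rk T\geq\frac1m\prod_{p\leq z}\left(1-\frac1p\right)\cdot(\#T)^{1-1/z}.$$
\end{prop}

\begin{proof}
Put $s=1-1/z$. Put $c_p=(1-1/p)/m_p$ for $p\leq z$, and $c_p=1$ for $p>z$. We claim that $\rk T'\geq c_p(\#T')^s$ for all finite $T'\subset\Omega_p$.

For $p\leq z$ this follows at once from Proposition \ref{localupper}. Let $p>z$. Then $m_p=1$, and the same proposition gives $\rk T'\geq\#T'-\#T'/p$. If $\#T'<p$, this forces $\rk T'=\#T'$. If $\#T'\geq p$, then
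$$(\#T')^{1/z}\geq p^{1/p}\geq e^{1/(p-1)}\geq\frac p{p-1},$$
where we used $p\geq5$. The claim holds in both cases.

The elements of $T$ are trivial outside one finite set of primes, which we may take to contain all $p\leq z$. We apply Lemma \ref{tensor} to these primes, one at a time, and use Proposition \ref{cusps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The lower bound is Proposition \ref{lower}. For the upper bound we may assume that the $A_i$ are pairwise non-isogenous.

Let $\Gamma$ have rank at most $r$, and let $T$ be a finite subset of $\Sigma\cap\varphi^{-1}(\Gamma)$. Put $t=\#T$ and $T_i=T\cap\Sigma_{A_i}$. We have $\sum_i(\#T_i)^s\geq t^s$ for $0<s\leq1$. Hence Corollary \ref{reduction} and Proposition \ref{upper} give
$$r+c_0\geq\frac1m\prod_{p\leq z}\left(1-\frac1p\right)\cdot t^{1-1/z}\qquad\text{for all }z\geq\max(5,N).$$
For large $t$ we take $z=\log t\cdot\log\log t$. Then $t^{-1/z}\to1$, and Mertens' theorem yields
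$$r+c_0\geq(1+o(1))\,\frac{t}{m\,e^\gamma\log\log t}\qquad(t\to\infty).$$
Neither $c_0$ nor the error term depends on $\Gamma$. It follows that $t\leq(m\,e^\gamma+o(1))\,r\log\log r$ as $r\to\infty$, uniformly in $\Gamma$ and $T$.
\end{proof}

\begin{ex}
Let $E=X_0(11)$ and let $\varphi$ be the identity. There are two cusps, so $m=2$. Here $\Sigma_A$ is itself a subset of $E(\C)$. For $A$ without complex multiplication, a subgroup of rank $r$ contains at most $(2e^\gamma+o(1))\,r\log\log r$ of its points, and suitable finitely generated subgroups contain that many. The factor $2$ reflects the fact that $y+w_{11}(y)$ is a torsion point for every $y$.
\end{ex}

\begin{ex}
Let $E=X_0(36)$ and let $\varphi$ be the identity. There are twelve cusps, so $M_{\Sigma_A}(r)\sim12e^\gamma r\log\log r$ for every $A$ without complex multiplication. The Atkin--Lehner involutions account only for a factor $4$ here, so the formula for semistable curves does not extend to general conductors.
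\end{ex}

\end{document}
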